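\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title{The Hartree--Fock spectrum of self-gravitating fermions below the ionization threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hartree--Fock equations for $N\ge2$ pseudo-relativistic fermions with Newtonian attraction and no external field, a model for neutron stars and white dwarfs. Let $I_{N-1}$ be the ground state energy of $N-1$ particles. For every subcritical coupling constant $\kappa$, we prove that the critical values below $I_{N-1}$ form an infinite sequence whose only accumulation point is $I_{N-1}$. Every Ljusternik--Schnirelmann value $c_k$ belongs to this sequence. For $N\ge3$ and $q$ spin states, these values obey the Rydberg law
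$$
I_{N-1}-c_k\sim\tfrac12\kappa^2(N-1)^2\Bigl(\frac{q}{3k}\Bigr)^{2/3}.
$$
The Palais--Smale condition is replaced by a one-sided gradient inequality, which survives the break-up of the star into clusters. The sharp constant is obtained by centering the last orbital at a generalized barycenter of the others.
\end{abstract}

\section{Introduction}

The subject of this paper is the system of Hartree--Fock equations
\begin{equation}\label{eq:HF}
Tu_a-\kappa\sum_{b=1}^N\bigl(|\cdot|^{-1}*|u_b|^2\bigr)u_a+\kappa\sum_{b=1}^N\bigl(|\cdot|^{-1}*(u_b^*u_a)\bigr)u_b=\lambda_au_a\qquad\text{in }\R^3
\end{equation}
for $L^2$-orthonormal orbitals $u_1,\dots,u_N:\R^3\to\C^q$. Here $T=\sqrt{1-\Delta}-1$, the integer $q\ge1$ counts the spin states, and $\kappa>0$ is the gravitational coupling constant. The system describes $N$ relativistic fermions of unit mass held together by their own gravity. It serves as a mean-field model for neutron stars and white dwarfs \cite{FL,LL}, intermediate between the many-body problem and Chandrasekhar's theory \cite{LY}.

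Let us describe its variational structure. We regard $u=(u_1,\dots,u_N)$ as a function with values in the $q\times N$ matrices, and we write $|\cdot|$ for the Hilbert--Schmidt norm of a matrix. Up to a unitary mixing of the orbitals, the solutions of \eqref{eq:HF} are the critical points of
$$
\Phi(u)=\langle u,Tu\rangle-\frac\kappa2\iint\frac{|u(x)|^2|u(y)|^2-|u(x)u(y)^*|^2}{|x-y|}\,dx\,dy
$$
on the manifold
$$
M_N=\bigl\{u\in H^{1/2}(\R^3,\C^{q\times N}):\ \langle u_a,u_b\rangle=\delta_{ab}\bigr\}.
$$
We put $I_N=\inf_{M_N}\Phi$. A single particle does not attract itself, so $I_1=0$. For $N\ge2$, let $\kappa_N>0$ be the largest value of $\kappa$ for which the interaction term of $\Phi$ is bounded in modulus by $\langle u,\sqrt{-\Delta}\,u\rangle$ on $M_N$. By scaling, $I_N=-\infty$ for $\kappa>\kappa_N$. This is the Chandrasekhar limit of the model.

For atoms and molecules, the corresponding picture is well understood. By Zhislin's theorem \cite{Zh}, the Schr\"odinger operator of a neutral or positively charged system has infinitely many eigenvalues below the ionization threshold, which is the ground state energy with one electron removed. In Hartree--Fock theory, ground states were found by Lieb and Simon \cite{LS}, and Lions \cite{Li87} constructed infinitely many solutions with energies tending to zero. Lewin \cite{Le18} obtained the true analogue of Zhislin's theorem, namely infinitely many critical values below the threshold. Ashida \cite{As} then showed that these values can accumulate only at the threshold. Recently Jeon and Jin \cite{JJ} treated interactions of arbitrary sign. They establish the Palais--Smale condition below a certain threshold and deduce that the minimax values below it are critical.

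These results rely on an external potential, since for a translation invariant functional the Palais--Smale condition fails at every critical level. For \eqref{eq:HF}, the existence of ground states is due to Lenzmann and Lewin \cite{LL}, see also \cite{Le11}. To our knowledge it has remained open whether there is any excited state below the threshold $I_{N-1}$, and whether the critical values in this range are discrete. The purpose of this paper is to answer both questions.

The main difficulty lies beyond translation invariance. The interaction is attractive, so $\Phi$ is not weakly lower semicontinuous, and a Palais--Smale sequence may break up into several self-bound clusters which drift apart. Binding inequalities exclude this at the level $I_N$, but not at higher levels. We do not know whether such a break-up can occur below $I_{N-1}$, and our proof does not require this information. Restricting to symmetric orbitals does not help, because $I_{N-1}$ is the energy of a state whose symmetry is unknown.

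To state the results, we write $u=(v,z)$ with $v=(u_1,\dots,u_{N-1})$ and $z=u_N$. The circle $S^1\subset\C$ acts on $M_N$ by $\tau(v,z)=(v,\tau z)$, which multiplies the Slater determinant by $\tau$. With the $S^1$-index $\gamma$ recalled in Section~\ref{sec:abstract}, we define the Ljusternik--Schnirelmann values
\begin{equation}\label{eq:ck}
c_k=\inf\bigl\{\max_A\Phi:\ A\subset M_N\text{ compact and invariant},\ \gamma(A)\ge k\bigr\},\qquad k\ge1 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $0<\kappa<\kappa_N$.
\begin{itemize}
\item[(i)] We have $I_N=c_1\le c_2\le\dots<I_{N-1}$ and $c_k\to I_{N-1}$. Every $c_k$ is a critical value of $\Phi$ on $M_N$. If $c_k=c_{k+j}$, then the set of critical points at this level has index at least $j+1$.
\item[(ii)] For every $c<I_{N-1}$, the set of critical points with $\Phi\le c$ is compact up to translations, and $\Phi$ takes only finitely many values on it.
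\end{itemize}
\end{theorem}

Our second result describes the states near the threshold.

\begin{theorem}\label{thm:rydberg}
Let $N\ge3$ and $0<\kappa<\kappa_N$.
\begin{itemize}
\item[(i)] We have
$$
\lim_{k\to\infty}k^{2/3}\,(I_{N-1}-c_k)=\frac{\kappa^2(N-1)^2}{2}\Bigl(\frac q3\Bigr)^{2/3}.
$$
\item[(ii)] Let $(v_n,z_n)$ be solutions of \eqref{eq:HF}, labelled so that $\lambda_1\le\dots\le\lambda_N$, whose energies are smaller than $I_{N-1}$ and tend to $I_{N-1}$. Then $\lambda_N\to0$. Up to translations and a subsequence, $v_n$ converges in $H^{1/2}$ to a ground state of $N-1$ particles.
\end{itemize}
\end{theorem}

The law in (i) is that of the $k$-th eigenvalue of a hydrogen atom with charge $\kappa(N-1)$ and $q$ spin states. For $N=2$ we only prove the corresponding lower bound on $I_{N-1}-c_k$. Neither theorem assumes uniqueness or nondegeneracy of any solution. We do not claim that the values $c_k$ exhaust the critical values below $I_{N-1}$.

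Let us indicate the main steps. Clusters at distance $\ell$ lower the energy by an amount of order $1/\ell$, and they change the gradient by the same order. The {\L}ojasiewicz--Simon inequality \cite{Si,FM} for the decoupled clusters shows that this gradient error can account only for an energy $o(1/\ell)$. Hence a gradient inequality holds \emph{above} each level $c<I_{N-1}$, and this suffices for minimax theory. Attraction between distant lumps was used in minimax theory by Taubes \cite{Ta}, and gradient inequalities near bubbling configurations were proved in \cite{MRS}. For Theorem~\ref{thm:rydberg}(i) we need a sharp bound on the index of a sublevel set, although the problem has no distinguished center. Here we use a device of Cabrera, Cingolani and Weth \cite{CCW}: one recenters at a generalized barycenter \cite{BW,CP} and then projects onto the low eigenfunctions of a fixed linear operator.

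Section~\ref{sec:abstract} contains the abstract minimax theorem. In Section~\ref{sec:setting} we set up the functional-analytic framework and describe how Palais--Smale sequences split. Theorem~\ref{thm:main} is proved in Section~\ref{sec:excited}, and Theorem~\ref{thm:rydberg} in Section~\ref{sec:rydberg}.

\section{LS theory under a one-sided gradient inequality}\label{sec:abstract}

\subsection{The abstract result}

Let $X$ be a real Hilbert space with a continuous orthogonal action of $S^1$. Let $M\subset X$ be a closed invariant smooth submanifold, and let $\Phi\in C^2(M)$ be invariant. We write $\nabla\Phi$ for the gradient on $M$, and $K_c$ for the set of critical points at the level $c$.

The index $\gamma(A)$ of an invariant set $A\subset M$ is the least $k\ge0$ for which there is a continuous map $f:A\to\C^k\setminus\{0\}$ with $f(\tau u)=\tau f(u)$. It is infinite if there is no such $k$. This is a version of Benci's index \cite{Be}. The theorems of Tietze and Borsuk--Ulam give the usual properties:
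\begin{itemize}
\item $\gamma(A)\le\gamma(A')$ if there is a continuous equivariant map $A\to A'$;
\item $\gamma(A\cup A')\le\gamma(A)+\gamma(A')$ if $A$ and $A'$ are closed;
\item a closed set $A$ has an open invariant neighborhood $O$ with $\gamma(\overline O)=\gamma(A)$;
\item an equivariant copy of the unit sphere of $\C^k$ has index $k$.
\end{itemize}
We define $c_k$ by \eqref{eq:ck}, with $M$ in place of $M_N$. Instead of a compactness condition we use the following.
\begin{itemize}
\item[$(L)_c$] There are $\delta>0$ and $\theta\in(0,1)$ such that $\|\nabla\Phi(u)\|\ge(\Phi(u)-c)^\theta$ for all $u\in M$ with $c<\Phi(u)<c+\delta$.
\end{itemize}

\begin{theorem}\label{thm:abstract}
Let $j\ge0$, and suppose that $c=c_k=c_{k+j}$ is finite and that $(L)_c$ holds. Then $\gamma(K_c)\ge j+1$. In particular, $K_c\neq\emptyset$.
\end{theorem}

\subsection{A deformation lemma and the proof of Theorem~\ref{thm:abstract}}

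The vector field $-\nabla\Phi/(1+\|\nabla\Phi\|)$ is bounded and locally Lipschitz. Since $M$ is closed, it generates a global equivariant flow $\eta_t$.

\begin{lemma}\label{lem:deformation}
Assume $(L)_c$. Let $A\subset\{\Phi<c+\delta\}$ be compact, and let $O\supset K_c$ be open. Then $\eta_t(A)\subset\{\Phi<c\}\cup O$ for large $t$.
\end{lemma}

\begin{proof}
We use {\L}ojasiewicz's length estimate. Put $h=(\Phi-c)_+^{1-\theta}/(1-\theta)$. Along a trajectory $u(t)$ in $\{c<\Phi<c+\delta\}$ we have
$$
-\frac{d}{dt}h(u)=(\Phi(u)-c)^{-\theta}\|\nabla\Phi(u)\|\,\|\dot u\|\ge\|\dot u\| .
$$
A trajectory which stays at the level $c$ during a time interval is constant. Therefore
\begin{equation}\label{eq:length}
\|u(t)-u(s)\|\le h(u(s))-h(u(t))
\end{equation}
whenever $s\le t$ and $c\le\Phi(u(t))\le\Phi(u(s))<c+\delta$. Let $d(u)=\min\{1,\dist(u,M\setminus O)\}$, and consider the open set
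$$
O'=\{\Phi<c\}\cup\{\Phi<c+\delta,\ h<d\}\subset\{\Phi<c\}\cup O .
$$
It is forward invariant by \eqref{eq:length}.

Suppose that a trajectory starting in $A$ never enters $\{\Phi<c\}$. By \eqref{eq:length} it converges. Its limit is a critical point, which lies in $K_c$ by $(L)_c$. Since $K_c\subset O'$, we see that every trajectory starting in $A$ enters $O'$. The open sets $\eta_t^{-1}(O')$ thus increase with $t$ and cover the compact set $A$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Choose an open invariant set $O\supset K_c$ with $\gamma(\overline O)=\gamma(K_c)$, and a compact invariant set $A\subset\{\Phi<c+\delta\}$ with $\gamma(A)\ge k+j$. For large $t$, the compact set $\eta_t(A)\setminus O$ lies in $\{\Phi<c_k\}$, so its index is at most $k-1$. Hence $k+j\le\gamma(\eta_t(A))\le k-1+\gamma(K_c)$.
\end{proof}

\section{A functional-analytic setting for the Hartree--Fock equations}\label{sec:setting}

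From now on $N\ge2$ and $0<\kappa<\kappa_N$. We write $|\cdot|_p$ for $L^p$-norms and $\langle\cdot,\cdot\rangle$ for the $L^2$ scalar product, which is antilinear in the first argument. We regard $X=H^{1/2}(\R^3,\C^{q\times N})$ as a real Hilbert space with norm given by $\|u\|^2=\langle u,(T+1)u\rangle$. Its dual is $H^{-1/2}$, with norm $\|\cdot\|_*$.

We shall use Lions' lemma \cite{Li84} in the following form. If $(f_n)$ is bounded in $H^{1/2}(\R^3)$ and $f_n(\cdot+y_n)\rightharpoonup0$ for every sequence $(y_n)$ in $\Z^3$, then $|f_n|_{12/5}\to0$. This follows from Rellich's theorem and the bound $|f|_{12/5}^{12/5}\le C\|f\|^2\sup_Q|f|_{L^{12/5}(Q)}^{2/5}$, where $Q$ runs over the unit lattice cubes.

\subsection{Basic properties of the energy}

For $u,w\in X$ we put $\phi_w=|\cdot|^{-1}*|w|^2$ and
$$
b_{u,w}(x,y)=|u(x)|^2|w(y)|^2-|u(x)w(y)^*|^2,\qquad P_w=|\cdot|^{-1}*\bigl(|w|^2\Id-w^*w\bigr).
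$$
Then $b_{u,w}\ge0$, and $P_w(x)$ is a Hermitian $N\times N$ matrix with $0\le P_w\le\phi_w\Id$. The form
$$
V(u,w)=\iint\frac{b_{u,w}(x,y)}{|x-y|}\,dx\,dy=\langle u,uP_w\rangle
$$
is symmetric and nonnegative, and $\Phi(u)=\langle u,Tu\rangle-\frac\kappa2V(u,u)$. In terms of the Gram matrix $G_u=\int u^*u$, we also have
\begin{equation}\label{eq:mu}
\mu(u,w):=\iint b_{u,w}=\tr G_u\,\tr G_w-\tr(G_uG_w).
\end{equation}
Kato's inequality $|x|^{-1}\le\frac\pi2\sqrt{-\Delta}$ and the Hardy--Littlewood--Sobolev inequality give
\begin{equation}\label{eq:kato}
|\phi_w|_\infty\le\tfrac\pi2\|w\|^2,\qquad|\phi_w|_6\le C|w|_{12/5}^2 .
\end{equation}
By density, $\phi_w(x)\to0$ as $|x|\to\infty$.

It follows from \eqref{eq:kato} that $\mathcal N(u)=uP_u$ is a continuous cubic polynomial map from $L^{12/5}$ to $L^{12/7}\subset X^*$. By Rellich's theorem, $\mathcal N:X\to X^*$ is sequentially weakly continuous. Moreover, $\mathcal N'(u):X\to X^*$ is compact. For $u\in C_c^\infty$ this follows from Rellich's theorem and the decay of $P_u$, and for general $u$ by approximation. The functional $\Phi$ is a continuous polynomial on $X$, with $\Phi'(u)w=2\re\langle Tu-\kappa\mathcal N(u),w\rangle$.

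Separating the last orbital, we find
\begin{equation}\label{eq:last}
\Phi(v,z)=\Phi(v)+\langle z,Tz\rangle-\kappa\,\omega(v,z),
\end{equation}
where
\begin{equation}\label{eq:omega}
\omega(v,z)=\frac12\sum_{a<N}\iint\frac{|v_a(x)\otimes z(y)-z(x)\otimes v_a(y)|^2}{|x-y|}\,dx\,dy\le\int\phi_v|z|^2 .
\end{equation}
The inequality holds because the Newton kernel is positive definite.

On $M_N$ we have $\Phi(u)\ge(1-\kappa/\kappa_N)\|u\|^2-N$, so $\Phi$ is bounded below and coercive there. Given $v\in M_{N-1}$, we can choose $z$ in a fixed $N$-dimensional subspace of $H^{1/2}$ so that $(v,z)\in M_N$. Then \eqref{eq:last} gives $\Phi(v)\ge\Phi(v,z)-C$. Thus $\Phi$ is bounded below and coercive on each of $M_1,\dots,M_N$. This is the only way in which we use $\kappa<\kappa_N$. Consequently, the results of Sections~\ref{sec:setting} and~\ref{sec:excited} apply to every particle number between $2$ and $N$.

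For a Hermitian $N\times N$ matrix $\Lambda$ we put
$$
S_\Lambda(u)=Tu-\kappa\,uP_u-u\Lambda .
$$
The set $M_N$ is a closed smooth submanifold of $X$. The annihilator of its tangent space at $u$ consists of the functions $u\Lambda$, so
\begin{equation}\label{eq:grad}
\|\nabla\Phi(u)\|=2\min_\Lambda\|S_\Lambda(u)\|_* .
\end{equation}

\begin{definition}
A \emph{strict Palais--Smale sequence} is a bounded sequence $(u_n)$ in $M_N$, together with Hermitian matrices $\Lambda_n$ converging to a negative definite matrix $\Lambda$, such that $g_n:=\|S_{\Lambda_n}(u_n)\|_*\to0$.
\end{definition}

Here and below, the subscript $n$ always labels the terms of a sequence. The threshold enters through Koopmans' formula, as in \cite{Le18,As}.

\begin{lemma}\label{lem:koopmans}
For $u\in M_N$ and Hermitian $\Lambda$, the largest eigenvalue of $\Lambda$ is at most $\Phi(u)-I_{N-1}+\|u\|\,\|S_\Lambda(u)\|_*$. Consequently, if $u_n\in M_N$, $\Phi(u_n)\to c<I_{N-1}$ and $\nabla\Phi(u_n)\to0$, then a subsequence is a strict Palais--Smale sequence with $2g_n=\|\nabla\Phi(u_n)\|$.
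\end{lemma}

\begin{proof}
For unitary $Q$ we have $\Phi(uQ)=\Phi(u)$ and $S_{Q^*\Lambda Q}(uQ)=S_\Lambda(u)Q$. We may therefore assume that $\Lambda$ is diagonal with largest entry $\Lambda_{NN}$. The last two terms of \eqref{eq:last} are quadratic in $z$. Differentiating in the direction $(0,z)$ thus gives
\begin{equation}\label{eq:koopmans}
\re\langle S_\Lambda(u),(0,z)\rangle=\Phi(u)-\Phi(v)-\Lambda_{NN},
\end{equation}
which implies the first claim. For the second, $(u_n)$ is bounded by coercivity. Let $\Lambda_n$ attain the minimum in \eqref{eq:grad}. Testing the columns of $S_{\Lambda_n}(u_n)$ with the orbitals shows that $(\Lambda_n)$ is bounded. By the first claim, its limit points are negative definite.
\end{proof}

\subsection{Splitting into clusters}

In the rest of this section, $(u_n)$ is a strict Palais--Smale sequence. Constants may depend on the sequence, but not on $n$. There is $\alpha>0$ such that, for large $n$,
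\begin{equation}\label{eq:coercive}
\re\langle Tw-w\Lambda_n,w\rangle\ge\alpha\|w\|^2\qquad\text{for all }w\in X,
\end{equation}
and the same holds for $\Lambda$.

\begin{lemma}\label{lem:splitting}
After passing to a subsequence, there are $m\ge1$, nonzero solutions $U_1,\dots,U_m\in X$ of $S_\Lambda(U)=0$, and points $y_n^i\in\R^3$ with $|y_n^i-y_n^j|\to\infty$ for $i\ne j$, such that
$$
u_n-\sum_{i=1}^mU_i(\cdot-y_n^i)\to0\qquad\text{in }X .
$$
Moreover, $\mu(U_i,U_j)>0$ for all $i,j$.
\end{lemma}

\begin{proof}
Every weak limit $U$ of translates of $u_n$ solves $S_\Lambda(U)=0$. By \eqref{eq:coercive} and \eqref{eq:kato} it satisfies $\alpha\|U\|^2\le C\|U\|^4$, so the nonzero limits are bounded away from zero.

Suppose that $U_1,\dots,U_j$ have been found, and let $r_n^j=u_n-\sum_{i\le j}U_i(\cdot-y_n^i)$. If $|r_n^j|_{12/5}\not\to0$, Lions' lemma gives $r_n^j(\cdot+y_n^{j+1})\rightharpoonup U_{j+1}\ne0$ along a subsequence. Since $r_n^j(\cdot+y_n^i)\rightharpoonup0$ for $i\le j$, the new points move away from the old ones. Hence $U_{j+1}$ is also the weak limit of $u_n(\cdot+y_n^{j+1})$. As $\|r_n^{j+1}\|^2=\|r_n^j\|^2-\|U_{j+1}\|^2+o(1)$, the process stops at some $m$, with $|r_n^m|_{12/5}\to0$.

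Approximating the $U_i$ by test functions, we see that $\mathcal N(u_n)-\sum_i\mathcal N(U_i)(\cdot-y_n^i)\to0$ in $L^{12/7}$. Thus $Tr_n^m-r_n^m\Lambda\to0$ in $X^*$, and $r_n^m\to0$ in $X$ by \eqref{eq:coercive}. Since $|u_n|_2^2=N$, we have $m\ge1$.

By \eqref{eq:mu}, the last claim follows if each $G_{U_i}$ has rank at least two. If the rank were one, then $U_i=fe^*$ with a $\C^q$-valued function $f$ and a unit vector $e\in\C^N$. Then $P_{U_i}=\phi_{U_i}(\Id-ee^*)$ and $U_iP_{U_i}=0$. So $TU_i=U_i\Lambda$, contrary to \eqref{eq:coercive}.
\end{proof}

\subsection{Localization estimates}

We need two facts about $T$. First, away from the diagonal, $T$ has the kernel $-K_2(|x-y|)/(2\pi^2|x-y|^2)$, where $K_2$ is the modified Bessel function \cite[Section 7.12]{LiebLoss}. Hence
\begin{equation}\label{eq:offdiag}
|1_E\,T\,1_{E'}f|_2\le Ce^{-r}|f|_2\qquad\text{if }\dist(E,E')\ge r\ge1 .
\end{equation}

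Second, let $\chi(x)=\int e^{ix\cdot\xi}\,d\pi(\xi)$ with a finite complex measure $\pi$, and assume that $[\chi]:=\int|\xi|\,d|\pi|$ is finite. The gradient and the Hessian of the symbol $t(\xi)=\sqrt{1+|\xi|^2}-1$ have norm at most one, and conjugation by $e^{ix\cdot\xi}$ translates the symbol. Therefore, in the operator norm of $L^2$,
\begin{equation}\label{eq:comm}
\bigl\|[T,\chi]\bigr\|\le[\chi],\qquad\bigl\|[\chi,[\chi,T]]\bigr\|\le[\chi]^2 .
\end{equation}
Multiplication by $\chi$ has norm at most $|\pi|(\R^3)+[\chi]$ on $H^s$ for $|s|\le1$.

Fix $\vartheta\in C_c^\infty(B_4)$ with $0\le\vartheta\le\frac\pi2$ and $\vartheta=\frac\pi2$ on $B_2$. For $r\ge1$ we define
$$
\chi_{i,r}(x)=\sin\vartheta\Bigl(\frac{x-y_n^i}{r}\Bigr)\quad(1\le i\le m),\qquad\chi_{0,r}(x)=\prod_{i=1}^m\cos\vartheta\Bigl(\frac{x-y_n^i}{r}\Bigr).
$$
The measures representing these functions have bounded total variation, and $[\chi_{i,r}]\le C/r$. Let $a_n(r)$ be the $L^2$-norm of $u_n$ outside $\bigcup_jB_r(y_n^j)$. If $\chi_{i,r}$ is constant on each ball $B_{2r}(y_n^j)$, then
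\begin{equation}\label{eq:loccomm}
\bigl|[T,\chi_{i,r}]u_n\bigr|_2\le C\bigl(r^{-1}a_n(r)+e^{-r}\bigr).
\end{equation}
Indeed, we apply \eqref{eq:comm} to the part of $u_n$ outside the balls $B_r(y_n^j)$. For a part $f$ supported in $B_r(y_n^j)$, we have $[T,\chi_{i,r}]f=(\chi_{i,r}(y_n^j)-\chi_{i,r})Tf$, and \eqref{eq:offdiag} applies.

\begin{lemma}\label{lem:tail}
For large $n$ and all $r\ge1$, we have $\|\chi_{0,r}u_n\|+a_n(r)\le C(g_n+r^{-2})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:splitting}, \eqref{eq:kato} and the decay of $\phi_{U_i}$, there is $r_0$ such that $\kappa\phi_{u_n}\le\alpha/2$ outside $\bigcup_jB_{r_0}(y_n^j)$ for large $n$. Let $r\ge r_0$ and $w=\chi_{0,r}u_n$. We test the identity
$$
Tw-w\Lambda_n-\kappa\,wP_{u_n}=\chi_{0,r}S_{\Lambda_n}(u_n)+[T,\chi_{0,r}]u_n
$$
with $w$. By \eqref{eq:coercive} and \eqref{eq:loccomm},
$$
a_n(4r)\le\|\chi_{0,r}u_n\|\le C\bigl(g_n+r^{-1}a_n(r)+e^{-r}\bigr).
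$$
Since $a_n\le\sqrt N$, this gives $a_n(r)\le C(g_n+r^{-1})$. Inserting this bound on the right-hand side proves the claim for large $r$. For bounded $r$ the claim is trivial.
\end{proof}

Now suppose that $m\ge2$. After relabelling and passing to a subsequence, we have
$$
\ell_n:=\min_{i\ne j}|y_n^i-y_n^j|=|y_n^1-y_n^2| .
$$
We put $\chi_i=\chi_{i,\ell_n/16}$ and $w_i=\chi_iu_n$ for $0\le i\le m$, suppressing the dependence on $n$. For $i\ge1$, the function $w_i$ is supported in $B_{\ell_n/4}(y_n^i)$. These balls are disjoint, so $\sum_{i=0}^m\chi_i^2=1$. Hence
\begin{equation}\label{eq:additive}
\sum_{i=0}^mG_{w_i}=\Id,\qquad\sum_{i=0}^mP_{w_i}=P_{u_n}.
\end{equation}
Lemmas~\ref{lem:splitting} and~\ref{lem:tail} and the density of $C_c^\infty$ in $X$ give
\begin{equation}\label{eq:pieces}
\|w_0\|\le C(g_n+\ell_n^{-2}),\qquad w_i(\cdot+y_n^i)\to U_i\ \text{ in }X\quad(i\ge1).
\end{equation}

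\begin{lemma}\label{lem:clusters}
Let $m\ge2$. For large $n$ the following hold.
\begin{itemize}
\item[(i)] For $0\le i\le m$,
$$
S_{\Lambda_n}(w_i)=\chi_iS_{\Lambda_n}(u_n)+\kappa\sum_{j\ne i}w_iP_{w_j}+\rho_i\qquad\text{with }\ |\rho_i|_2\le C(g_n+\ell_n^{-3}).
$$
In particular, $\|S_{\Lambda_n}(w_i)\|_*\le C(g_n+\ell_n^{-1})$.
\item[(ii)] The difference $\sum_{i=0}^m\Phi(w_i)-\Phi(u_n)$ tends to zero, and it is at least $\alpha'/\ell_n$ for a constant $\alpha'>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:additive}, the identity holds with $\rho_i=[T,\chi_i]u_n$. This term is estimated by \eqref{eq:loccomm} and Lemma~\ref{lem:tail}. For distinct $i,j\ge1$ we have $\phi_{w_j}\le2N/\ell_n$ on the support of $w_i$. If $i=0$ or $j=0$, we use \eqref{eq:kato} and \eqref{eq:pieces} instead. In all cases
\begin{equation}\label{eq:cross}
|w_iP_{w_j}|_2\le C(g_n+\ell_n^{-1})\qquad\text{for }i\ne j .
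\end{equation}

(ii) We have $\sum_i\chi_iT\chi_i=T-\frac12\sum_i[\chi_i,[\chi_i,T]]$. Together with \eqref{eq:comm} and \eqref{eq:additive}, this yields
$$
\sum_{i=0}^m\Phi(w_i)-\Phi(u_n)=\kappa\sum_{i<j}V(w_i,w_j)+O(\ell_n^{-2}).
$$
The terms $V(w_i,w_j)$ are nonnegative, and they tend to zero by \eqref{eq:cross}. Finally $V(w_1,w_2)\ge\mu(w_1,w_2)/(2\ell_n)$, and $\mu(w_1,w_2)\to\mu(U_1,U_2)>0$ by \eqref{eq:mu} and \eqref{eq:pieces}.
\end{proof}

\section{Excited states below the threshold}\label{sec:excited}

We apply Theorem~\ref{thm:abstract} with $M=M_N$. The next subsections verify its hypotheses and establish the compactness statement of Theorem~\ref{thm:main}.

\subsection{Verification of condition $(L)_c$}

We use the following form of the {\L}ojasiewicz--Simon inequality \cite[Theorem 1]{FM}. Let $F$ be a real analytic function on a real Hilbert space $Y$. Let $\zeta$ be a critical point at which $F''(\zeta):Y\to Y^*$ is Fredholm of index zero. Then there are $p>1$ and $C>0$ such that
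\begin{equation}\label{eq:LS}
|F(\zeta')-F(\zeta)|\le C\|F'(\zeta')\|_{Y^*}^p\qquad\text{for all $\zeta'$ near $\zeta$.}
\end{equation}

\begin{proposition}\label{prop:onesided}
Let $(u_n)$ be a strict Palais--Smale sequence as in Lemma~\ref{lem:splitting}, with $\Phi(u_n)\to c$. Then there is $p>1$ such that, along a subsequence,
$$
\Phi(u_n)-c\le Cg_n^p .
$$
If $m=1$, the same bound holds for $|\Phi(u_n)-c|$.
\end{proposition}

\begin{proof}
If $m=1$, we set $w_0=0$, $w_1=u_n$ and $\ell_n=\infty$. Let $Y$ be the product of $X^{m+1}$ with the space of Hermitian $N\times N$ matrices. On $Y$ we consider the continuous polynomial
$$
F(f_0,\dots,f_m,\Gamma)=\sum_{i=0}^m\Phi(f_i)+\tr\Bigl[\Gamma\Bigl(\Id-\sum_{i=0}^mG_{f_i}\Bigr)\Bigr].
$$
Its derivative with respect to $f_i$ is $2S_\Gamma(f_i)$. The points
$$
\zeta_n=\bigl(w_0,w_1(\cdot+y_n^1),\dots,w_m(\cdot+y_n^m),\Lambda_n\bigr)
$$
converge to $\zeta=(0,U_1,\dots,U_m,\Lambda)$. By \eqref{eq:additive}, we have $\partial_\Gamma F(\zeta_n)=0$ and $F(\zeta_n)=\sum_i\Phi(w_i)$. Lemma~\ref{lem:clusters} therefore gives $\|F'(\zeta_n)\|\le C(g_n+\ell_n^{-1})$ and $F(\zeta_n)\to c$. Both statements are trivial if $m=1$. Thus $\zeta$ is a critical point with $F(\zeta)=c$.

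The Hessian $F''(\zeta)$ is a compact perturbation of an isomorphism, by \eqref{eq:coercive} and the compactness of $\mathcal N'(U_i)$. So \eqref{eq:LS} yields
$$
\Bigl|\sum_{i=0}^m\Phi(w_i)-c\Bigr|\le C\bigl(g_n^p+\ell_n^{-p}\bigr).
$$
This is the claim if $m=1$. If $m\ge2$, Lemma~\ref{lem:clusters}(ii) gives
$$
\Phi(u_n)-c\le Cg_n^p+C\ell_n^{-p}-\alpha'\ell_n^{-1}\le Cg_n^p
$$
for large $n$, because $p>1$.
\end{proof}

\begin{corollary}\label{cor:L}
Condition $(L)_c$ holds for every $c<I_{N-1}$.
\end{corollary}

\begin{proof}
Otherwise there are $u_n\in M_N$ such that $d_n=\Phi(u_n)-c\in(0,1/n)$ and $\|\nabla\Phi(u_n)\|<d_n^{1-1/n}$. By Lemma~\ref{lem:koopmans} and Proposition~\ref{prop:onesided}, we get $d_n\le Cd_n^{p(1-1/n)}$ along a subsequence. This is impossible, since $p>1$ and $d_n\to0$.
\end{proof}

\subsection{Compactness of the set of solutions}

Exact solutions cannot split, because the force on an outermost cluster cannot vanish. Balance conditions of this kind were used for scalar field equations in \cite{CDS}.

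\begin{proposition}\label{prop:compact}
Let $\delta>0$. Let $\mathcal K_\delta$ be the set of $u\in M_N$ such that $\Phi(u)\le I_{N-1}$ and $S_\Lambda(u)=0$ for some $\Lambda\le-\delta\,\Id$. Then $\mathcal K_\delta$ is compact up to translations, and $\Phi(\mathcal K_\delta)$ is finite.
\end{proposition}

\begin{proof}
Any sequence in $\mathcal K_\delta$ has a subsequence $(u_n)$ which is a strict Palais--Smale sequence with $g_n=0$. It suffices to show that $m=1$ in Lemma~\ref{lem:splitting}. Compactness then follows. Moreover, Proposition~\ref{prop:onesided} shows that $\Phi(u_n)$ is constant along a subsequence, so $\Phi(\mathcal K_\delta)$ cannot be infinite.

Suppose that $m\ge2$. By \eqref{eq:kato} and the equation, $Tu_n$ is bounded in $L^2$. Hence $u_n$ and the $w_i$ are bounded in $H^1$. Fix $i\ge1$ and $e\in\R^3$. For every $j$,
$$
2\re\langle w_iP_{w_j},\partial_ew_i\rangle=\frac{d}{ds}\Big|_{s=0}V\bigl(w_i(\cdot+se),w_j\bigr).
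$$
For $j=i$ the function differentiated here is even in $s$, so its derivative vanishes. Since also $\re\langle Tw_i-w_i\Lambda_n,\partial_ew_i\rangle=0$, we get $\re\langle S_{\Lambda_n}(w_i),\partial_ew_i\rangle=0$.

We insert Lemma~\ref{lem:clusters}(i) into this identity. We have $|\rho_i|_2\le C\ell_n^{-3}$, and $|\phi_{w_0}|_\infty\le C\ell_n^{-4}$ by \eqref{eq:pieces}. As $e$ is arbitrary, it follows that
\begin{equation}\label{eq:force}
\sum_{j\ge1,\ j\ne i}\ \iint b_{w_i,w_j}(x,y)\,\frac{x-y}{|x-y|^3}\,dx\,dy=O(\ell_n^{-3}).
\end{equation}

Along a subsequence, each $(y_n^j-y_n^1)/\ell_n$ either tends to infinity or converges to a point $p_j$. Let $J$ be the set of indices of the second kind. Then $1,2\in J$, and the points $p_j$ are distinct. Choose $i\in J$ with $|p_i|$ maximal.

On the support of $b_{w_i,w_j}$ we have $\ell_n^2|x-y|^{-2}\le4$. By \eqref{eq:pieces}, the functions $b_{w_i,w_j}(\cdot+y_n^i,\cdot+y_n^j)$ converge to $b_{U_i,U_j}$ in $L^1(\R^6)$. Multiplying \eqref{eq:force} by $\ell_n^2$ and passing to the limit, we obtain
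$$
\sum_{j\in J\setminus\{i\}}\mu(U_i,U_j)\,\frac{p_i-p_j}{|p_i-p_j|^3}=0 .
$$
The sum is not empty, and each term has a positive scalar product with $p_i$. This is a contradiction.
\end{proof}

\subsection{Estimates for the Ljusternik--Schnirelmann values}

For $\eps>0$ we put
$$
k(\eps)=\#\{k:\ c_k\le I_{N-1}-\eps\},\qquad Z=\kappa(N-1),\qquad\nu(Z,\eps)=\frac q3\Bigl(\frac{Z^2}{2\eps}\Bigr)^{3/2}.
$$

\begin{lemma}\label{lem:upper}
Suppose that $N=2$ or that $I_{N-1}$ is attained. Then $\liminf_{\eps\to0}k(\eps)/\nu(Z,\eps)\ge1$. In particular, $c_k<I_{N-1}$ for all $k$.
\end{lemma}

\begin{proof}
Let $R=\eps^{-3/4}$. There are $v_\eps\in M_{N-1}$ with
$$
\Phi(v_\eps)=I_{N-1}+o(\eps)\qquad\text{and}\qquad\int_{B_R}|v_\eps|^2\to N-1\qquad\text{as }\eps\to0 .
$$
For $N\ge3$ we take a fixed minimizer. For $N=2$ we take $v_\eps=R^{-3/2}f(\cdot/R)$ with a normalized $f\in C_c^\infty(B_1,\C^q)$, and we use $T\le-\frac12\Delta$.

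Fix $\sigma\in(0,1)$, and let $\Omega=\{\sigma<|x|<1/\sigma\}$. Let $z$ vanish outside $\eps^{-1}\Omega$. For small $\eps$ it vanishes on $B_R$. In \eqref{eq:omega} we keep only the region where exactly one of $x,y$ lies in $B_R$. For small $\eps$ this gives
$$
\kappa\,\omega(v_\eps,z)\ge\kappa\int_{B_R}|v_\eps|^2\int\frac{|z(y)|^2}{|y|+R}\,dy\ge(1-\sigma)Z\int\frac{|z(y)|^2}{|y|}\,dy .
$$

Put $W=(1-\sigma)Z/|x|-1-\sigma$. By Weyl's law \cite[Section XIII.15]{RS}, the negative spectral subspace of the Dirichlet operator $-\frac\eps2\Delta-W$ in $L^2(\Omega,\C^q)$ has dimension
$$
d_\eps=\frac{q}{6\pi^2}\Bigl(\frac2\eps\Bigr)^{3/2}\Bigl(\int_\Omega W_+^{3/2}+o(1)\Bigr).
$$
Let $E$ be the space of functions $z=f(\eps\,\cdot)$, with $f$ in this subspace, which are orthogonal to the orbitals of $v_\eps$. Then $\dim E\ge d_\eps-N$. For normalized $z\in E$ and small $\eps$, \eqref{eq:last} and $T\le-\frac12\Delta$ yield
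$$
\Phi(v_\eps,z)\le\Phi(v_\eps)-(1+\sigma)\eps\le I_{N-1}-\eps .
$$
These points $(v_\eps,z)$ form a sphere of index $\dim E$, so $k(\eps)\ge d_\eps-N$. As $\sigma\to0$, we have $\int_\Omega W_+^{3/2}\to\int(Z/|x|-1)_+^{3/2}=\pi^2Z^3/4$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:finite}
For every $\delta>0$, the set
$$
D_\delta=\bigl\{(v,z)\in M_N:\ \Phi(v,z)\le I_{N-1},\ \ \Phi(v,z)\le\Phi(v)-\delta\bigr\}
$$
has finite index.
\end{lemma}

\begin{proof}
The set $D_\delta$ is bounded. On it, \eqref{eq:last}, \eqref{eq:omega} and \eqref{eq:kato} give $\delta\le\kappa\int\phi_v|z|^2\le C|z|_{12/5}^2$.

Take an orthonormal basis of $L^2([0,1)^3,\C^q)$, and let $(e_j)_{j\ge1}$ enumerate all integer translates of its elements. There is $s>0$ such that $\sup_j|\langle e_j,z\rangle|>s$ on $D_\delta$. Otherwise Lions' lemma would give a sequence in $D_\delta$ with $|z_n|_{12/5}\to0$.

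Fix an integer $d\ge s^{-2}$, and define $f:D_\delta\to\C^d$ by
$$
f(v,z)=\sum_{j\ge1}\langle e_j,z\rangle\bigl(|\langle e_j,z\rangle|-s\bigr)_+\,(1,j,j^2,\dots,j^{d-1}).
$$
The sum is locally finite, so $f$ is continuous, and it is equivariant. Since $|z|_2=1$, at least one and at most $d$ terms are nonzero. The corresponding Vandermonde vectors are linearly independent. Hence $f$ has no zeros, and $\gamma(D_\delta)\le d$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}

We prove (i) by induction on $N$. Every orbit has index one, so $c_1=I_N$. If $N\ge3$, the statement for $N-1$ particles and $k=1$ shows that $I_{N-1}$ is attained. Thus Lemma~\ref{lem:upper} applies in all cases, and $I_N\le c_k<I_{N-1}$ for all $k$. By Corollary~\ref{cor:L} and Theorem~\ref{thm:abstract}, each $c_k$ is a critical value with the stated multiplicity.

For $\delta>0$ we have $\{\Phi\le I_{N-1}-\delta\}\subset D_\delta$. Hence $c_k\ge I_{N-1}-\delta$ for $k>\gamma(D_\delta)$, and Lemma~\ref{lem:finite} gives $c_k\to I_{N-1}$.

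By Lemma~\ref{lem:koopmans}, every critical point with $\Phi\le I_{N-1}-\delta$ belongs to $\mathcal K_\delta$. So (ii) follows from Proposition~\ref{prop:compact}. \qed

\section{The Rydberg series}\label{sec:rydberg}

In this section $N\ge3$. For $v\in M_{N-1}$ we write $e(v)=\Phi(v)-I_{N-1}\ge0$.

\subsection{Concentration around the barycenter}

By \cite[Theorem 2.1]{BW}, see also \cite{CP,CCW}, there is a continuous map $\beta:L^2(\R^3)\setminus\{0\}\to\R^3$ with $\beta(f(\cdot-y))=\beta(f)+y$ for all $y\in\R^3$. For $v\in M_{N-1}$ we write $\beta(v)$ for $\beta(|v|)$.

Part (i) of the next lemma is the classical binding argument, compare \cite{LL}. Part (ii) says that mass far from the barycenter costs a proportional amount of energy.

\begin{lemma}\label{lem:concentration}
\begin{itemize}
\item[(i)] Every sequence in $M_{N-1}$ with $e(v_n)\to0$ has a subsequence which converges in $H^{1/2}$ up to translations.
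\item[(ii)] There are $\delta_0,C>0$ such that
$$
\int_{|x-\beta(v)|>R}|v|^2\le C\bigl(e(v)+R^{-4}\bigr)
$$
for all $R>0$ and all $v\in M_{N-1}$ with $e(v)\le\delta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Ekeland's principle gives $\tilde v_n\in M_{N-1}$ with $e(\tilde v_n)\le e(v_n)$ and
\begin{equation}\label{eq:ekeland}
\|\tilde v_n-v_n\|\le e(v_n)^{1/2},\qquad\|\nabla\Phi(\tilde v_n)\|\le e(v_n)^{1/2}.
\end{equation}
We use the preceding sections with $N-1$ particles. By Theorem~\ref{thm:main} we have $I_{N-1}<I_{N-2}$. So Lemmas~\ref{lem:koopmans} and~\ref{lem:splitting} apply to a subsequence of $(\tilde v_n)$, and we must show that $m=1$.

Suppose that $m\ge2$. By \eqref{eq:additive}, \eqref{eq:pieces} and Lemma~\ref{lem:clusters}(ii), we have $\sum_iG_{U_i}=\Id$ and $\sum_i\Phi(U_i)=I_{N-1}$. The functions $U_i^r=(1-\cos\vartheta(\cdot/r))U_i$ are supported in $B_{4r}$. Letting $n\to\infty$ in Lemma~\ref{lem:tail}, we find $\|U_i^r-U_i\|\le Cr^{-2}$.

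Put $w=\sum_{j=1}^mU_j^r(\cdot-9jr\xi)$ with a fixed unit vector $\xi\in\R^3$. The supports of the summands have mutual distance at least $r$. Hence $G_w=\Id+O(r^{-2})$, and \eqref{eq:offdiag} gives
$$
\Phi(w)\le I_{N-1}+Cr^{-2}-\frac{\kappa\,\mu(U_1^r,U_2^r)}{17r}.
$$
For large $r$, the function $wG_w^{-1/2}\in M_{N-1}$ therefore has energy less than $I_{N-1}$, which is absurd.

(ii) Otherwise there are $v_n$ and $R_n$ such that $e(v_n)\to0$ and the integral exceeds $n(e(v_n)+R_n^{-4})$. In particular, $R_n\to\infty$. By the proof of (i), $\tilde v_n(\cdot+y_n^1)$ and $v_n(\cdot+y_n^1)$ converge to $U_1\ne0$ along a subsequence. Thus $\beta(v_n)-y_n^1$ is bounded. Lemma~\ref{lem:tail} for $(\tilde v_n)$ and \eqref{eq:ekeland} now give, for large $n$,
$$
\Bigl(\int_{|x-\beta(v_n)|>R_n}|v_n|^2\Bigr)^{1/2}\le e(v_n)^{1/2}+a_n(R_n/2)\le C\bigl(e(v_n)^{1/2}+R_n^{-2}\bigr).
$$
This contradicts the choice of $v_n$ and $R_n$.
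\end{proof}

\subsection{A linear comparison operator}

\begin{lemma}\label{lem:linear}
Let $C_1,C_2,Z'>0$, put $L=C_2\eps^{-1/4}$, and let
$$
W_\eps=C_11_{\{|x|\le L\}}+\frac{Z'}{|x|}1_{\{|x|>L\}} .
$$
Let $\Pi_\eps$ be the spectral projection of $T-W_\eps$ in $L^2(\R^3,\C^q)$ for the interval $(-\infty,-\eps]$. Then $\rank\Pi_\eps\le(1+o(1))\,\nu(Z',\eps)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Fix $s\in(0,1)$. By Daubechies' bound \cite{Da}, an operator $T-W$ with $W\ge0$ has at most $C\int(W^{3/2}+W^3)$ negative eigenvalues. Hence $sT-C_11_{\{|x|\le L\}}$ is nonnegative on a subspace of codimension $O(L^3)=o(\eps^{-3/2})$.

Choose $p_0>0$ such that $t(\xi)\ge(1-s)|\xi|^2/2$ for $|\xi|\le p_0$. Write $z=z'+z''$, where $z'$ carries the frequencies $|\xi|\le p_0$ and $z''$ the others. Then
$$
\int_{|x|>L}\frac{Z'|z|^2}{|x|}\le(1+s)Z'\int\frac{|z'|^2}{|x|}+\Bigl(1+\frac1s\Bigr)\frac{Z'}{L}|z''|_2^2 .
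$$
For small $\eps$, the last term is at most $(1-s)t(p_0)|z''|_2^2\le(1-s)\langle z'',Tz''\rangle$. Therefore
$$
(1-s)\langle z,Tz\rangle-\int_{|x|>L}\frac{Z'|z|^2}{|x|}\ge\Bigl\langle z',\Bigl(-\frac{(1-s)^2}{2}\Delta-\frac{(1+s)Z'}{|x|}\Bigr)z'\Bigr\rangle .
$$
Put $Z_s=\frac{1+s}{1-s}Z'$. The negative spectrum of the hydrogen operator on the right consists of the eigenvalues $-Z_s^2/(2j^2)$, $j\ge1$, with multiplicities $qj^2$. So the right-hand side is at least $-(1-s)\eps|z|_2^2$ on a subspace of codimension at most $(1+o(1))\,\nu(Z_s,(1-s)\eps)$.

The range of $\Pi_\eps$ meets the intersection of the two subspaces only in $0$. Hence its dimension is at most the sum of the two codimensions. Since $s$ is arbitrary, the claim follows.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:rydberg}}

(i) Fix $\sigma\in(0,1)$. Let $\delta\in(0,\delta_0]$ and $\eps>0$ be small, depending on $\sigma$. The set $\{\Phi\le I_{N-1}-\eps\}$ is covered by the closed invariant sets $D_\delta$ and
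$$
A_\eps=\{(v,z)\in M_N:\ \Phi(v,z)\le I_{N-1}-\eps,\ \ e(v)\le\delta\}.
$$
The index of $D_\delta$ is finite and independent of $\eps$. We estimate the index of $A_\eps$.

Let $(v,z)\in A_\eps$, and assume first that $\beta(v)=0$. Put $R=\eps^{-1/4}$, and write $\phi_v=\phi_{\rm in}+\phi_{\rm out}$, where $\phi_{\rm in}$ is the potential of $1_{B_R}|v|^2$. By Kato's inequality and Lemma~\ref{lem:concentration}(ii), we have the operator inequality
$$
\kappa\phi_{\rm out}\le a\sqrt{-\Delta}\qquad\text{with }\ a=C(e(v)+\eps).
$$
If $a\le\sigma$, the Cauchy--Schwarz inequality gives $a|\xi|+\sqrt{\sigma^2-a^2}\le\sigma\sqrt{1+|\xi|^2}$, and so $a|\xi|\le\sigma t(\xi)+a^2/\sigma$. For small $\delta$ and $\eps$ we thus obtain
$$
\kappa\phi_{\rm out}\le\sigma T+\sigma(e(v)+\eps).
$$

The function $\phi_{\rm in}$ is uniformly bounded by \eqref{eq:kato}, and $\kappa\phi_{\rm in}\le Z/((1-\sigma)|x|)$ for $|x|>R/\sigma$. Hence $\kappa\phi_{\rm in}\le(1-\sigma)W_\eps$, where $W_\eps$ is as in Lemma~\ref{lem:linear} with $Z'=Z/(1-\sigma)^2$, $C_2=1/\sigma$ and $C_1$ independent of $v$ and $\eps$. By \eqref{eq:last} and \eqref{eq:omega},
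$$
-\eps\ge e(v)+\langle z,(T-\kappa\phi_v)z\rangle\ge(1-\sigma)\bigl(e(v)+\langle z,(T-W_\eps)z\rangle\bigr)-\sigma\eps .
$$
Since $e(v)\ge0$, this gives $\langle z,(T-W_\eps)z\rangle\le-\eps$. Therefore $\Pi_\eps z\ne0$.

By translation invariance, it follows that the map
$$
A_\eps\to\operatorname{ran}\Pi_\eps,\qquad(v,z)\mapsto\Pi_\eps\bigl[z(\cdot+\beta(v))\bigr]
$$
has no zeros. It is continuous and equivariant, so $\gamma(A_\eps)\le\rank\Pi_\eps$. We apply Lemma~\ref{lem:linear} and let first $\eps\to0$ and then $\sigma\to0$. This shows that
$$
\gamma\bigl(\{\Phi\le I_{N-1}-\eps\}\bigr)\le(1+o(1))\,\nu(Z,\eps).
$$

By \eqref{eq:ck}, we have $k(\eps)\le\gamma(\{\Phi\le I_{N-1}-\eps'\})$ whenever $0<\eps'<\eps$. Together with Lemma~\ref{lem:upper}, this yields $k(\eps)/\nu(Z,\eps)\to1$.

Now put $\eps_k=I_{N-1}-c_k$. Then $\eps_k\to0$, and $k((1+s)\eps_k)<k\le k(\eps_k)$ for every $s>0$. Hence $\nu(Z,\eps_k)/k\to1$, which is the assertion.

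(ii) By Lemma~\ref{lem:koopmans} we have $\lambda_N<0$. Suppose that $\lambda_N\le-\delta<0$ along a subsequence. By Proposition~\ref{prop:compact}, the energies then take only finitely many values along this subsequence. This is impossible, since they are smaller than $I_{N-1}$ and tend to $I_{N-1}$. Hence $\lambda_N\to0$.

By \eqref{eq:koopmans}, it follows that $\Phi(v_n)=\Phi(v_n,z_n)-\lambda_N\to I_{N-1}$. Lemma~\ref{lem:concentration}(i) now completes the proof. \qed

\end{document}
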